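\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ul}{\underline}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The optimal nontrapping resolvent estimate]{An escape function proof of the optimal nontrapping resolvent estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

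\begin{document}

\begin{abstract}
Galkowski, Spence and Wunsch proved that outside a nontrapping obstacle in a manifold with Euclidean ends, the cutoff resolvent has norm at most $2L/(\pi k)$ for large $k$. Here $L$ is the longest time that a ray spends in a ball containing the support of the cutoff. They also proved that this constant is optimal when there is no obstacle. We give a short proof of their theorem. The upper bound is a single commutator estimate whose multiplier is the tangent of an escape function, and the escape function is a mollified exit time. No propagation theorem at the boundary is needed, and the frequency threshold is uniform under $C^1$ perturbations of the metric.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold that is Euclidean outside a ball $B_{R_1}$, in the sense of Section~\ref{s:ends}, and let $\Omega\subset B_{R_1}$ be an open obstacle with smooth boundary. Write $X=M\setminus\Omega$, and let $\Delta_{\Omega,g}$ be the Dirichlet Laplacian on $X$. By a \emph{ray} we mean a generalized bicharacteristic of $p=|\xi|_g^2-1$; rays move with speed $2$. The geometry is \emph{nontrapping} if every ray tends to infinity in both time directions. For $R>R_1$ put
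\[
L(g,\Omega,R)=\sup\{T : \text{some ray lies over $B_R$ throughout a time interval of length $T$}\}.
\]
A ray that leaves $B_R$ never returns, so this is the quantity denoted by the same symbol in \cite{GSW}. Under the hypotheses below it is finite, by continuity of the flow. We use the norms
\[
\|u\|_{H^s}=\|(-\Delta_{\Omega,g}+k^2)^{s/2}u\|_{L^2(X)}.
\]
Our purpose is to give a simple proof of the following result of Galkowski, Spence and Wunsch \cite[Theorem 1]{GSW}.

\begin{theorem}\label{t:main}
Suppose that $g$ is $C^{1,1}$ on $M$ and smooth near $\pa\Omega$, that no geodesic is tangent to $\pa\Omega$ to infinite order, and that the geometry is nontrapping. Let $R>R_1$ and $\chi\in C_c^\infty(B_R;[0,1])$.
\begin{enumerate}
\item There is $k_0$ such that for $k>k_0$ and $0\le s\le2$,
\begin{equation}\label{e:upper}
\|\chi(-\Delta_{\Omega,g}-k^2-i0)^{-1}\chi\|_{L^2\to H^s}\le\frac{2^{\frac s2+1}L(g,\Omega,R)}{\pi}\,k^{s-1}.
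\end{equation}
\item One can choose $k_0$ so that \eqref{e:upper} also holds with $g$ replaced by any metric in a sufficiently small $C^1$ neighborhood of $g$ that is $C^{1,1}$, smooth near $\pa\Omega$, and equal to $g$ outside $B_{R_1}$.
\item Suppose that $\Omega=\emptyset$, that $g$ is smooth, and that $\chi=1$ on $B_{R'}$ with $R'>R_1$. Then for all sufficiently large $k$,
\begin{equation}\label{e:lower}
\|\chi(-\Delta_{g}-k^2-i0)^{-1}\chi\|_{L^2\to L^2}\ge\frac{2L(g,\emptyset,R')}{\pi k}.
\end{equation}
\end{enumerate}
\end{theorem}

In \cite{GSW} the uniformity is stated for $C^{2,\alpha}$ neighborhoods, so part (2) is somewhat stronger. By a covering argument it also gives one $k_0$ for any $C^1$-compact set of metrics satisfying the hypotheses. Weights and lower order terms are discussed in Remark~\ref{r:general}.

\subsection{Method of proof}
The proof in \cite{GSW} shows that a defect measure is transported, with a source, along the generalized flow. Following Burq and Lebeau \cite{BL}, this is done by induction on the order of tangency with the boundary. The measure is then disintegrated along rays, and $2L/\pi$ appears as the norm of the Volterra operator. Rough metrics are handled with nonsmooth symbol classes, and the lower bound with a normal form and Fourier integral operators. We know of no other proof of the sharp constant; see \cite{GS} for a recent survey of the subject.

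We need none of these steps. Suppose that a function $G$ with values in $[0,\ell]$ decreases at least at unit rate along $H_p$, and does not increase at reflections. For $\kappa<\pi/(2\ell)$, the function $a=\tan(\kappa G)$ satisfies $-H_pa\ge\kappa(1+a^2)$. In the commutator estimate with multiplier $a$, the term $\kappa a^2$ absorbs the contribution of the source, and what remains is the resolvent bound with constant $1/\kappa$.

It therefore suffices to find a smooth such $G$ with $\ell$ close to $L$. To do so we regard a reflection as continuous motion along the conormal direction, performed while the clock is stopped. Rays then become Lipschitz solutions of a convex differential inclusion. Enlarging the inclusion slightly and mollifying its exit time produces $G$, with no distinction between different orders of tangency. For the lower bound we apply a cutoff in phase space to a distorted plane wave.

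\subsection{Relation to earlier work}
Escape functions with a sign condition at the boundary are due to Morawetz, Ralston and Strauss \cite{MRS}; see also \cite{Mi,La}. Enlarging a differential inclusion and then smoothing is a standard way to construct Lyapunov functions and time functions \cite{CLS,FS,BS}. The description of reflection by a nonnegative reaction force comes from the mechanics of impacts \cite{Sc}. The tangent multiplier comes from the classical proof of Wirtinger's inequality \cite[Chapter VII]{HLP}, and related Riccati equations are used for semigroup bounds in \cite{HS}.

The argument by contradiction with defect measures, and Lemma~\ref{l:outgoing}, follow Burq \cite{Bu} and \cite{GSW}. The identity \eqref{e:GL} is a form of the transport equation of G\'erard and Leichtnam \cite{GL}. Burq, Dehman and Le Rousseau \cite{BDL1,BDL2} established that equation, and the propagation of the support of its solutions, for $C^1$ metrics and their perturbations. The trigonometric profile in Section~\ref{s:lower} is the one used in \cite{GSW}. What appears to be new is the construction of an escape function of optimal height for the generalized flow, and its use to obtain the sharp constant.

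We use without proof the semiclassical calculus and the existence of defect measures \cite[Chapters 4, 5, 14]{Zw}, Whitney's theorem on even functions, and the standard facts stated in Section~\ref{s:ends}. We use neither the propagation theorem of Melrose and Sj\"ostrand \cite{MS} nor any lemma from \cite{GSW}.

\section{Manifolds with Euclidean ends}\label{s:ends}

We assume that $M$ carries a smooth function $r$ with compact sublevel sets, and that $\{r\ge R_1\}$ consists of finitely many \emph{ends}. Each end is isometric to $\{x\in\R^n:|x|\ge R_1\}$, with $r=|x|$ there. We write $B_R=\{r<R\}$.

\subsection{Rays}
Near $\pa\Omega$ we use normal coordinates $(x_1,x')$, in which
\[
X=\{x_1\ge0\},\qquad p=\xi_1^2-q(x,\xi').
\]
The vector field $N=\pa_{\xi_1}$ does not depend on the choice of $x'$. Put
\[
\Sigma=\{x\in X,\ p=0\},\qquad \Sigma_\pa=\{x\in\pa\Omega,\ p\le0\}.
\]
Thus $\Sigma_\pa$ is the union of the segments, parallel to $N$, that join incident covectors to their reflections.

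In this notation, the definition in \cite[Section 24.3]{Ho} reads as follows. A ray is a curve in $\Sigma$, which we take to be right-continuous, such that
\begin{itemize}
\item over the interior of $X$ it is an integral curve of $H_p$;
\item at a time when $x_1=0$ and $q>0$, the variables $(x,\xi')$ are continuous, $\xi_1$ jumps from $-\sqrt q$ to $\sqrt q$, and $x_1>0$ at all other nearby times;
\item at a time when $x_1=q=0$, it is differentiable, with velocity $H_p+\max(-\pa_{x_1}q,0)N$.
\end{itemize}
For a $C^{1,1}$ metric that is smooth near $\pa\Omega$, every point of $\Sigma$ lies on a ray defined for all times. This ray is unique if there are no tangencies of infinite order. See \cite[Section 24.3]{Ho}, and also \cite[Appendix B]{BDL2} for existence. These facts say that the generalized flow of $g$ is well defined. For the perturbed metrics we use only existence.

\subsection{The outgoing resolvent}
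From now on $h=k^{-1}$ runs through a sequence tending to $0$, and $g_h$ are metrics as in Theorem~\ref{t:main}(2) that converge to $g$ in $C^1$. The symbol $p$ and the sets $\Sigma,\Sigma_\pa$ always refer to $g$. Put
\[
P=-h^2\Delta_{\Omega,g_h}-1,\qquad \cR=h(P-i0)^{-1},
\]
so that the resolvent in \eqref{e:upper} is $h\cR$. The $L^2$ norms of $g_h$ and $g$ agree up to a factor $1+o(1)$. We write $H_h^j$ for the usual semiclassical Sobolev spaces. Symbols in $C_c^\infty(T^*M)$ are quantized by operators $\Op(a)$ with compactly supported kernels.

We recall three facts. First, since the $g_h$ are uniformly Lipschitz, functions vanishing on $\pa\Omega$ satisfy the elliptic estimate
\begin{equation}\label{e:elliptic}
\|u\|_{H_h^2(X\cap B_\rho)}\le C\big(\|Pu\|_{L^2(X\cap B_{\rho'})}+\|u\|_{L^2(X\cap B_{\rho'})}\big),\qquad R_1<\rho<\rho'.
\end{equation}
Second, if $f$ has compact support, then $u=\cR f$ solves the Dirichlet problem $Pu=hf$ and is outgoing \cite[Section 4.2]{DZ}. This means that if $\zeta\in C_c^\infty(M)$ equals $1$ near $\overline{B_{R_1}}$, then in each end $(1-\zeta)u$ is the free outgoing resolvent applied to $P(1-\zeta)u$. Third, the free resolvent satisfies \cite[Appendix A]{Ag}
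\begin{equation}\label{e:free}
\|\ang{x}^{-1}h(-h^2\Delta_{\R^n}-1-i0)^{-1}\ang{x}^{-1}\|_{L^2\to L^2}\le C.
\end{equation}

\begin{lemma}\label{l:outgoing}
Let $R'>R_1$. Suppose that $f$ is bounded in $L^2$ and supported in $\overline{B_{R'}}$, and that $u=\cR f$ is bounded in $L^2(X\cap B_{R'})$. Then $u$ is bounded in $H^2_{h,\mathrm{loc}}(X)$, and $\|\Op(b)u\|_{L^2}\to0$ for every $b\in C_c^\infty(\cI)$, where
\[
\cI=\{r>R',\ H_pr<0\}
\]
is the incoming region.
\end{lemma}

\begin{proof}
Take $\zeta$ as above with support in $B_{R'}$, and fix an end. By \eqref{e:elliptic}, the function $F=h^{-1}P(1-\zeta)u$ is bounded in $L^2$, and it is supported in $|y|\le R'$. In this end,
\[
(1-\zeta)u=h(-h^2\Delta-1-i0)^{-1}F=\lim_{\e\downarrow0}\ i\int_0^\infty e^{-\e t}e^{-it(h^2|D|^2-1)/h}F\,dt.
\]
The first claim follows from \eqref{e:free} and \eqref{e:elliptic}. For the second, the kernel of $b(x,hD)e^{-ith|D|^2}$ is an integral in $\xi$ with phase $((x-y)\cdot\xi-t|\xi|^2)/h$. On $\supp b$ we have $|x|>R'$ and $x\cdot\xi<0$, so $|x-y-2t\xi|\ge c(1+t)$ for $|y|\le R'$ and $t\ge0$. Integration by parts in $\xi$ shows that the kernel is $O(h^\infty(1+t)^{-\infty})$ there.
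\end{proof}

\section{The upper bound}\label{s:upper}

\subsection{The commutator inequality and the escape function}
We first deduce parts (1) and (2) of Theorem~\ref{t:main} from three statements, which are proved in Section~\ref{s:boundary}. An underline denotes extension by zero from $X$ to $M$. A measure $\mu$ is the \emph{defect measure} of $\ul u$ if $\ang{\Op(a)\ul u,\ul u}\to\mu(a)=\int a\,d\mu$ for all $a\in C_c^\infty(T^*M)$.

\begin{proposition}\label{p:comm}
Suppose that $Pu=hf$ and $u|_{\pa\Omega}=0$, with $f$ bounded in $L^2$ and $u$ bounded in $H^2_{h,\mathrm{loc}}(X)$. Along a subsequence, $\ul u$ has a defect measure $\mu$. It is supported in $\Sigma$, and $\int_X\theta|u|^2\to\mu(\theta)$ for $\theta\in C_c^\infty(M)$. If $a\in C_c^\infty(T^*M;\R)$ and $Na\le0$ on $\Sigma_\pa$, then
\begin{equation}\label{e:comm}
-\mu(H_pa)\le2\,\mu(a^2)^{1/2}\,\limsup\|f\|_{L^2}.
\end{equation}
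\end{proposition}

\begin{proposition}\label{p:escape}
Let $\rho>R_1$ and $\ell>0$, and suppose that no ray lies over $\overline{B_\rho}$ for a time $\ell$. Then there is $G\in C^\infty(T^*M;[0,\ell])$ such that
\[
H_pG\le-1\ \text{ on }\Sigma\cap\{r\le\rho\},\qquad NG\le0\ \text{ on }\Sigma_\pa.
\]
\end{proposition}

\begin{lemma}\label{l:lsc}
We have $\liminf L(g_h,\Omega,R)\ge L(g,\Omega,R)$.
\end{lemma}

\subsection{The $L^2$ estimate}
Choose $R_1<R'<\rho<R$ with $\supp\chi\subset B_{R'}$, and put
\[
\ell=L(g,\Omega,R)-\tfrac12(R-\rho).
\]
A ray over $\overline{B_\rho}$ can be continued within $B_R$ for time $\frac12(R-\rho)$ in each direction. Its duration is therefore less than $\ell$, and Proposition~\ref{p:escape} provides a function $G$. We claim that
\begin{equation}\label{e:L2}
\limsup\|1_{B_{R'}}\cR\,1_{B_{R'}}\|_{L^2\to L^2}\le\frac{2\ell}{\pi}.
\end{equation}

If not, there are $0<\kappa<\pi/(2\ell)$ and, along a subsequence, functions $f$ supported in $\overline{B_{R'}}$ such that $u=\cR f$ satisfies
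\[
\|u\|_{L^2(X\cap B_{R'})}=1,\qquad \beta:=\limsup\|f\|_{L^2}<\kappa.
\]
By Lemma~\ref{l:outgoing}, Proposition~\ref{p:comm} applies to $u$, and $H_pr\ge0$ on $\supp\mu\cap\{r>R'\}$. Let $\theta$ be a smooth nonincreasing function of $r$, equal to $1$ near $\{r\le R'\}$ and to $0$ for $r\ge\rho$. Then $\mu(\theta)\ge1$, and $H_p\theta\le0$ on $\supp\mu$. Set
\[
a=\theta\tan(\kappa G),
\]
cut off in $\xi$ outside a neighborhood of $\{p\le0\}$. Then $Na\le0$ on $\Sigma_\pa$, and on $\supp\mu$
\[
-H_pa\ge\kappa\theta\big(1+\tan^2(\kappa G)\big)\ge\kappa\theta+\kappa a^2.
\]
So \eqref{e:comm} gives
\[
\kappa\mu(\theta)+\kappa\mu(a^2)\le2\beta\,\mu(a^2)^{1/2}\le\kappa^{-1}\beta^2+\kappa\mu(a^2).
\]
Hence $1\le\mu(\theta)\le\beta^2/\kappa^2<1$. This contradiction proves \eqref{e:L2}.

\subsection{Sobolev norms and uniformity}
Let $\|f\|_{L^2}=1$ and $u=\cR\chi f$. By \eqref{e:L2} and \eqref{e:elliptic},
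\[
(P+2)\chi u=2\chi u+h\chi^2f+[P,\chi]u=2\chi u+O_{L^2}(h).
\]
The spectral theorem and H\"older's inequality give, uniformly in $f$ and in $s\in[0,2]$,
\[
\|(P+2)^{s/2}\chi u\|\le\|\chi u\|^{1-s/2}\|(P+2)\chi u\|^{s/2}\le2^{s/2}\Big(\frac{2\ell}\pi+o(1)\Big).
\]
Now $P+2=h^2(-\Delta_{\Omega,g_h}+k^2)$, and $\ell<\liminf L(g_h,\Omega,R)$ by Lemma~\ref{l:lsc}. So \eqref{e:upper} holds for $g_h$ once $h$ is small. The sequences $h\to0$ and $g_h\to g$ were arbitrary, so this proves parts (1) and (2) of Theorem~\ref{t:main}.\qed

\section{Analysis and geometry at the boundary}\label{s:boundary}

\subsection{Proof of the commutator inequality}
Pass to a subsequence along which $\mu$ exists, as well as the limits $\sigma(a)=\lim\ang{\ul f,\Op(a)\ul u}$ for all $a\in C_c^\infty(T^*M;\R)$. Since $|\sigma(a)|\le\mu(a^2)^{1/2}\limsup\|f\|$, the inequality \eqref{e:comm} will follow from
\begin{equation}\label{e:goal}
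\mu(H_pa)\ge2\Im\sigma(a).
\end{equation}
Both sides are linear in $a$, and the condition on $Na$ is preserved by a partition of unity in $x$. Multiplying $u$ by a cutoff changes $f$ by a term bounded in $L^2$, and changes nothing where the cutoff equals $1$. So all the claims are local, and we may assume that $u$ and $a$ are supported over a single chart. We treat a normal chart for $g$ at the boundary. In an interior chart the argument is the same, with $b=a$ and no boundary terms.

Put $Z_0=I$, $Z_j=hD_{x_j}$ for $j\ge1$, and
\[
V=(Z_ju)_{j=0}^n,\qquad w=Z_1u|_{x_1=0},\qquad m_h=\sqrt{\det g_h},\qquad Q_h=m_h\begin{pmatrix}-1&0\\0&g_h^{-1}\end{pmatrix}.
\]
We cut off $Q_h$ outside a neighborhood of $\supp u$, and write $m,Q$ for the limits of $m_h,Q_h$. The equation becomes $\sum_{j=0}^nZ_j(Q_hV)_j=hm_hf$. In this subsection $\Op$ is the Weyl quantization. The brackets $\ang{\cdot,\cdot}$ and $\ang{\cdot,\cdot}_\pa$ are the inner products for Lebesgue measure on $\{x_1>0\}$ and on $\{x_1=0\}$.

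\medskip\noindent\textbf{Integration by parts.}
Let $b=b_0(x,\xi')+b_1(x,\xi')\xi_1$, where $b_0,b_1$ are real, smooth and compactly supported, or else let $b=\xi_1$. Put $A=\Op(b)$ and $A_1=\Op(b_1)$. The operator $A$ is differential in $x_1$, so it acts on the half-space, and
\[
\ang{Av,v'}-\ang{v,Av'}=ih\ang{A_1v,v'}_\pa .
\]
On the boundary $Au=A_1w$, and the only nonzero component of $V$ is $V_1=w$. Since $Q_h$ is real and symmetric, and $[Z_j,A]=-ih\Op(\pa_{x_j}b)$ for $j\geq1$, we obtain
\begin{align*}
h\ang{m_hf,Au}&=\ang{Q_hV,AV}+ih\sum_{j\ge1}\ang{(Q_hV)_j,\Op(\pa_{x_j}b)u}+ih\ang{Q_h^{11}w,A_1w}_\pa,\\
2i\Im\ang{Q_hV,AV}&=\ang{[A,Q_h]V,V}-ih\ang{Q_h^{11}w,A_1w}_\pa.
\end{align*}
Therefore
\begin{equation}\label{e:rellich}
2\Im\ang{m_hf,Au}=\Re\Big(\big\langle\tfrac1{ih}[A,Q_h]V,V\big\rangle+2\sum_{j\ge1}\ang{(Q_hV)_j,\Op(\pa_{x_j}b)u}+\ang{Q_h^{11}w,A_1w}_\pa\Big).
\end{equation}

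\medskip\noindent\textbf{The support of $\mu$.}
For $b=\xi_1$, \eqref{e:rellich} is Rellich's identity, and it shows that $w$ is bounded in $L^2$. By the trace theorem, $h\,\delta(x_1)\otimes w=O(h^{1/2})$ in $H_h^{-1}(\R^n)$. So
\begin{equation}\label{e:jump}
Z_j\ul u=\ul{V_j},\qquad Z_j\ul V=\ul{Z_jV}+O_{H_h^{-1}}(h^{1/2}),\qquad \sum_jZ_j(Q_h\ul V)_j=O_{H_h^{-1}}(h^{1/2}).
\end{equation}
Pairing the last relation with $\Op(\phi)\ul u$ gives $\mu(p\phi)=0$ for all $\phi\in C_c^\infty$. Thus $\supp\mu\subset\Sigma$. The second relation gives $\|1_{|hD|\ge\Lambda}\ul V\|_{L^2}\le C(\Lambda^{-1}+h^{1/2})$ for $\Lambda\ge1$. Consequently, if $\phi(x,\xi)$ is bounded together with all its derivatives, then
\begin{equation}\label{e:limits}
\int_{\R^n}\Op(\phi)\ul{Z^\iota u}\ \overline{\ul{Z^{\iota'}u}}\,dx\ \longrightarrow\ \int\phi\,\xi^{\iota+\iota'}\,\frac{d\mu}m,\qquad|\iota|\le2,\quad|\iota'|\le1.
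\end{equation}
Indeed, a smooth cutoff to $|hD|\le2\Lambda$ can be inserted in the second factor at a cost $O(\Lambda^{-1}+h^{1/2})$. Then \eqref{e:jump} allows us to replace $\ul{Z^\iota u}$ by $Z^\iota\ul u$, and we let $h\to0$ and then $\Lambda\to\infty$. In particular, $\int_X\theta|u|^2\to\mu(\theta)$.

\medskip\noindent\textbf{Passage to the limit.}
Let $b_0,b_1$ have compact support, and suppose that $a=b$ on $\{p=0\}$. By \eqref{e:limits}, $\Op(b-a)\ul u\to0$ in $L^2$. So the left side of \eqref{e:rellich} tends to $2\Im\sigma(a)$.

The first two terms on the right are linear in $Q_h$ and are $O(\|Q_h\|_{C^1})$. To see this, note that $u$ is bounded in $H_h^2$, and that for a compactly supported symbol $\phi$, tangential or not, Schur's test gives $\|[\Op(\phi),c]\|\le Ch\|\nabla c\|_{L^\infty}$ for every Lipschitz function $c(x)$. To compute the limit of these terms we may therefore replace $Q_h$ by smooth matrices that approximate $Q$ in $C^1$. The symbol calculus and \eqref{e:limits} then show that their sum tends to
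\[
\int\big(-\pa_\xi b\cdot\pa_x(mp)+\pa_\xi(mp)\cdot\pa_xb\big)\frac{d\mu}m=\mu(H_pb)=\mu(H_pa).
\]
Here we used that $p=0$ on $\supp\mu$, and that $H_p$ is tangent to $\{p=0\}$. Finally, along a subsequence $m^{1/2}w$ has a defect measure $\nu\ge0$ on $T^*\R^{n-1}$. We conclude that
\begin{equation}\label{e:GL}
2\Im\sigma(a)=\mu(H_pa)+\nu(b_1|_{x_1=0}).
\end{equation}
Taking $a=0$, $b_0=0$, and $b_1$ supported in $\{q<0\}$ shows that $\nu$ is supported in $\{q\ge0\}$.

Now let $a$ be as in the proposition. A smooth even function of $\xi_1$, depending smoothly on parameters, is a smooth function of $\xi_1^2$ and the parameters \cite{Wh}. So we can write
\[
a=a_0(x,\xi_1^2,\xi')+a_1(x,\xi_1^2,\xi')\,\xi_1
\]
with $a_0,a_1$ smooth. Put $b_j=\vartheta\,a_j(x,q,\xi')$, where $\vartheta(x,\xi')\ge0$ is a cutoff equal to $1$ on the projection of $\supp a$. Then $b=a$ on $\{p=0\}$. Where $x_1=0$ and $q\ge0$,
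\[
b_1=\frac\vartheta2\int_{-1}^1(Na)(x,s\sqrt q,\xi')\,ds\le0.
\]
So \eqref{e:GL} implies \eqref{e:goal}, and Proposition~\ref{p:comm} is proved.\qed

\begin{remark}\label{r:general}
The upper bounds hold, with the same proof, for self-adjoint operators of the type considered in \cite[Theorem 2]{GSW}. These have the form $-\Delta_{g,m}+iW+U$, where $\Delta_{g,m}$ is the Laplacian for a positive $C^1$ density $m$ that is constant in each end, $W$ is a real continuous vector field, $U$ is a bounded function, and $W,U$ are supported in $B_{R_1}$. One takes norms with respect to $m$ and moves the terms $W,U$ into $f$. By \eqref{e:limits} this changes $\sigma(a)$ by the real number $\mu(a\,W\cdot\xi)$, so \eqref{e:goal} is unaffected.
\end{remark}

\subsection{Rays as Lipschitz paths}
The next lemma says that rays are exactly the motions of constant energy in which the boundary may push, but not pull.

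\begin{lemma}\label{l:bounce}
Let $\gamma$ be a right-continuous curve in $\Sigma$, defined on an open interval and lying over a normal chart. Then $\gamma$ is a ray if and only if $(x,\xi')$ satisfy Hamilton's equations in integrated form and
\[
\lambda(t)=\xi_1(t)-\int^t\pa_{x_1}q\,dt
\]
is nondecreasing, and locally constant where $x_1>0$.
\end{lemma}

\begin{proof}
On a ray, $(x,\xi')$ are continuous and satisfy Hamilton's equations off a countable set, hence in integrated form. At each time, $\lambda$ either has a nonnegative derivative or jumps upward between two intervals on which it is constant. Its lower derivative is thus nonnegative everywhere, so it is nondecreasing.

Conversely, suppose that the conditions hold and that $x_1(t_0)=0$. The function $\xi_1$ has one-sided limits, $\xi_1^2=q$ is continuous, and $\dot x_1=2\xi_1$ almost everywhere. If $q(t_0)>0$, the constraint $x_1\ge0$ forces $\xi_1(t_0\pm0)=\pm\sqrt q$, and we have a reflection.

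If $q(t_0)=0$, then $\xi_1$ is continuous at $t_0$, so $(x,\xi')$ satisfy Hamilton's equations at $t_0$. With $c=\pa_{x_1}q(t_0)$, it remains to show that $\dot\xi_1(t_0)=\max(c,0)$. If $c>0$, then $\xi_1$ is strictly increasing near $t_0$. Hence $x_1>0$ for nearby $t\ne t_0$, so $\lambda$ is constant near $t_0$ and $\dot\xi_1(t_0)=c$. If $c\le0$, consider the Lipschitz function $E=q-cx_1\ge\xi_1^2$. Since $H_pq=2\xi_1\pa_{x_1}q$, we have almost everywhere
\[
|\dot E|=2|\xi_1|\,|\pa_{x_1}q-c|\le o(1)\sqrt E\qquad\text{as }t\to t_0.
\]
As $E(t_0)=0$, this gives $|\xi_1|\le\sqrt E=o(|t-t_0|)$, so $\dot\xi_1(t_0)=0$.
\end{proof}

Embed $T^*M$ as a closed submanifold of some $\R^d$. Given $\rho>R_1$, consider the compact sets
\[
K_0=\Sigma\cap\{r\le\rho\},\qquad K_1=\Sigma_\pa.
\]
Extend $H_p$ from $T^*M$, and $N$ from $K_1$, to continuous vector fields on $\R^d$.

\begin{definition}
For $\e\ge0$, an \emph{$\e$-path} is a Lipschitz curve $z:[0,S]\to\R^d$ together with a measurable function $\alpha:[0,S]\to[0,1]$ such that, for almost every $s$,
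\begin{gather*}
|\dot z-\alpha H_p(z)-(1-\alpha)N(z)|\le\e,\\
\alpha=0\ \text{ if }\dist(z,K_0)>\e,\qquad\alpha=1\ \text{ if }\dist(z,K_1)>\e.
\end{gather*}
Its \emph{duration} is $\int_0^S\alpha\,ds$.
\end{definition}

An $\e$-path stays within $\e$ of $K_0\cup K_1$. By Lemma~\ref{l:bounce}, \emph{the $0$-paths of duration $T>0$ correspond to the rays that lie over $\overline{B_\rho}$ for time $T$}. Indeed, given a ray, fill in each reflection with the corresponding segment of $K_1$, use $s=t+\lambda(t)$ as parameter, and put $\alpha=dt/ds$. Here $\lambda$ is continued as a constant while the ray is away from the boundary. Conversely, given a $0$-path, put $t(s)=\int_0^s\alpha$ and let $s(t)$ be the right-continuous inverse. Since $t(s)$ is locally constant where $z(s)\notin K_0$, the curve $\gamma(t)=z(s(t))$, $0<t<T$, lies in $K_0$. It follows $H_p$ in the interior, and near the boundary it satisfies the conditions of Lemma~\ref{l:bounce} with $\lambda(t)=s(t)-t$, up to a constant.

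\begin{lemma}\label{l:compact}
Let $(z_j,\alpha_j)$ be $\e_j$-paths of duration $T$, with $\e_j\to0$. Along a subsequence, the $z_j$ converge uniformly to a $0$-path of duration $T$. (Curves are continued as constants past their endpoints.)
\end{lemma}

\begin{proof}
Let $\eta\in C^\infty(\R^d)$ agree with $\xi_1$ near $K_1$ in $T^*M$, so that $N\eta=1$ on $K_1$. For large $j$ we have $\frac d{ds}\eta(z_j)\ge\frac12-C\alpha_j$. Integrating shows that the parameter lengths $S_j$ are bounded. The $z_j$ are uniformly Lipschitz. So along a subsequence $S_j$ converges, $z_j\to z$ uniformly, and $\dot z_j\to\dot z$ and $\alpha_j\to\alpha$ weak-$*$ in $L^\infty$. The equation passes to the limit because it is affine in $(\dot z,\alpha)$. On a compact interval where $z\notin K_0$, we have $\alpha_j=0$ for large $j$, and hence $\alpha=0$. The condition involving $K_1$ is checked in the same way.
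\end{proof}

\subsection{Construction of the escape function}

\begin{proof}[Proof of Proposition~\ref{p:escape}]
By hypothesis there is no $0$-path of duration $\ell$. By Lemma~\ref{l:compact} there is $\e>0$ for which there is no $\e$-path of duration $\ell$, and hence none of longer duration. For $y\in\R^d$ put
\[
\tau(y)=\sup\{\text{durations of $\e'$-paths starting at $y$, with }\e'<\e\},
\]
with $\tau(y)=0$ if there are no such paths. Then $0\le\tau\le\ell$. A sufficiently small translate of one of these paths is another, so $\tau$ is lower semicontinuous, and in particular measurable.

By uniform continuity of $H_p$ and $N$, there is $\delta>0$ with the following property. For $z\in K_0$ and $|y|<\delta$, the segment
\[
[0,\delta]\ni s\mapsto z+y+sH_p(z)
\]
is an $\e/2$-path with $\alpha=1$. For $z\in K_1$, the analogous segment in the direction $N(z)$ is an $\e/2$-path with $\alpha=0$. Paths can be concatenated, so for $|y|<\delta$ and $0<s<\delta$,
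\begin{align*}
\tau(z+y)&\ge\tau(z+y+sH_p(z))+s&&\text{if }z\in K_0,\\
\tau(z+y)&\ge\tau(z+y+sN(z))&&\text{if }z\in K_1.
\end{align*}
Let $G(z)=\int\tau(z+y)\psi(y)\,dy$, where $\psi$ is a smooth probability density supported in $|y|<\delta$. Then $G$ is smooth and $0\le G\le\ell$. Integrating the two inequalities against $\psi$ and letting $s\downarrow0$ gives $H_pG\le-1$ on $K_0$ and $NG\le0$ on $K_1$. Now restrict $G$ to $T^*M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:lsc}]
Let $\gamma$ be a ray of $g$ that lies over $B_R$ for $0\le t\le T$. Extending it backwards if necessary, we may assume that $r(\gamma(0))>R_1$, where all the metrics agree. Let $\gamma_h$ be a ray of $g_h$ on $[0,T]$ with the same initial point. These rays lie over $\overline{B_\rho}$ with $\rho=R+2T$.

As $h\to0$, the vector fields $H_p,N$ and the sets $K_0,K_1$ associated with $g_h$ converge uniformly to those of $g$. So the $0$-path of $g_h$ that corresponds to $\gamma_h$ is an $o(1)$-path of $g$. By Lemma~\ref{l:compact}, every subsequence has a further subsequence converging to a $0$-path of duration $T$ that starts at $\gamma(0)$. By uniqueness, the corresponding ray is $\gamma$. Hence $\gamma_h$ lies over $B_R$ for small $h$, and $L(g_h,\Omega,R)\ge T$.
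\end{proof}

\section{The lower bound}\label{s:lower}

Let $\Omega=\emptyset$, let $g_h=g$ be smooth, and write $L=L(g,\emptyset,R')$. To prove \eqref{e:lower} it suffices to show that
\begin{equation}\label{e:lowergoal}
\Lambda:=\liminf_{h\to0}\|\chi\cR\chi\|_{L^2\to L^2}>\frac{2L}\pi.
\end{equation}
We work along a sequence that realizes this lower limit. Choose $R''$ with $\supp\chi\subset B_{R''}$. By the upper bound, Lemma~\ref{l:outgoing} applies with $R''$ in place of $R'$ to every bounded family of sources supported in $B_{R''}$. Let $\cI$ be the corresponding incoming region.

By compactness, some ray $\gamma$ lies over $\overline{B_{R'}}$ for $0\le t\le L$. Euclidean balls are strictly convex, so it lies over $B_{R'}$ for $0<t<L$. By nontrapping, there is $t_0<0$ such that for $t\le t_0$ the ray lies in $\cI$ and is a straight line in one of the ends, with some direction $\omega$.

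Let $\zeta\in C_c^\infty(B_{R''})$ equal $1$ near $\overline{B_{R_1}}$. Put $\Psi_0=(1-\zeta)e^{ix\cdot\omega/h}$ in that end and $\Psi_0=0$ elsewhere. Then $h^{-1}P\Psi_0$ is bounded in $L^2$ and supported in $B_{R''}$, and the distorted plane wave
\[
\Psi=\Psi_0-\cR(h^{-1}P\Psi_0)
\]
solves $P\Psi=0$ and is bounded in $H^2_{h,\mathrm{loc}}$. Along a subsequence it has a defect measure $\mu$. This measure is invariant under the flow, by \eqref{e:comm} applied to $\pm a$ with $f=0$. By Lemma~\ref{l:outgoing}, it equals $dx\otimes\delta_{\xi=\omega}$ on the part of $\cI$ over our end. Hence $\gamma$ lies in $\supp\mu$.

The ray is not periodic, so near $\gamma([t_0-1,L])$ there are coordinates $(t,y)$ on $T^*M$ in which $H_p=\pa_t$ and $\gamma(t)=(t,0)$. In these coordinates $\mu=dt\otimes\mu_0$, with $0\in\supp\mu_0$.

Take a real nonzero $\phi\in C_c^\infty((0,L))$. Choose a real $\Phi\in C_c^\infty((t_0-1,L))$ such that $\Phi(t)=\int_t^\infty\phi$ for $t\ge t_0$. Thus $\Phi'=\phi_--\phi$, with $\phi_-$ supported in $t\le t_0$. Let $b(y)$ be a real cutoff with $b(0)=1$. We take its support so small that $\phi_-b$ is supported in $\cI$ and $\phi b$ is supported over $B_{R'}$. Define
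\[
v=\Op(\Phi b)\Psi,\qquad \tilde v=\Op(\phi b)\Psi,\qquad u=\cR\chi^2v.
\]
Since $P\Psi=0$, the symbol calculus gives
\[
h^{-1}Pv=i\tilde v-i\Op(\phi_-b)\Psi+O_{L^2_{\mathrm{comp}}}(h).
\]
By Lemma~\ref{l:outgoing}, $\ang{u,\Op(\phi_-b)\Psi}\to0$. Also $v$ has compact support, and $\chi\tilde v=\tilde v+o(1)$. Therefore
\[
\|\chi v\|^2=h^{-1}\ang{Pu,v}=h^{-1}\ang{u,Pv}=\ang{\chi u,i\tilde v}+o(1)\le\|\chi\cR\chi\|\,\|\chi v\|\,\|\tilde v\|+o(1).
\]
Letting $h\to0$ gives $\mu(\chi^2\Phi^2b^2)\le\Lambda^2\mu(\phi^2b^2)$. Divide by $\mu_0(b^2)>0$ and shrink the support of $b$ to $0$. We obtain
\[
\int_{t_0}^L\chi(\gamma(t))^2\Big(\int_t^\infty\phi\Big)^2dt\le\Lambda^2\int_0^L\phi^2\,dt.
\]

By density, this inequality also holds for $\phi(t)=1_{(0,L)}(t)\sin\frac{\pi t}{2L}$. For this choice, $\int_t^\infty\phi$ equals $\frac{2L}\pi\cos\frac{\pi t}{2L}$ on $[0,L]$, and equals $\frac{2L}\pi$ for $t\le0$. Hence
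\[
\Lambda^2\ge\Big(\frac{2L}\pi\Big)^2\Big(1+\frac2L\int_{t_0}^0\chi(\gamma(t))^2\,dt\Big).
\]
The last integral is positive because $\chi(\gamma(0))=1$. This proves \eqref{e:lowergoal} and completes the proof of Theorem~\ref{t:main}.\qed

\end{document}
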